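\documentclass[letterpaper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{tcolorbox}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,citecolor=green!50!black,linkcolor=red!60!black]{hyperref}

\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\E}{\mathbf{E}}
\DeclareMathOperator{\poly}{poly}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\Test}{\mathsf{Test}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,\, #2\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}[lemma]{Claim}
\newtheorem{fact}[lemma]{Fact}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{observation}[lemma]{Observation}

\newcounter{alg}
\newenvironment{alglist}[2]{%
  \begin{tcolorbox}[colback=white,colframe=black,arc=0pt,boxrule=1pt]%
  \refstepcounter{alg}\label{#2}\textbf{Algorithm~\thealg:} #1
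  \begin{enumerate}[leftmargin=15pt,itemsep=0pt,topsep=4pt]}
  {\end{enumerate}\end{tcolorbox}}

\title{An Elementary Proof for Beating Half\\ in Dynamic Maximum Matching Size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Behnezhad, and independently Bhattacharya, Kiss, Saranurak, and Wajc [SODA'23], proved that the maximum matching size of a fully dynamic graph can be $.501$-approximated in $\poly\log n$ worst-case update time against an adaptive adversary. Their proofs rest on two substantial results: the query complexity of random greedy matching, and a dynamic $(1/2-\epsilon)$-approximate matching algorithm for adaptive adversaries.

\smallskip
We prove the same theorem, for general graphs, without either result. In place of the first we use a recursive test that remembers none of its random choices, and whose cost is bounded by a one-line inequality. In place of the second we repeatedly halve a list of matchings. The only outside facts needed are Hoeffding's inequality and the integrality of bipartite matching.
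\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $G$ be a graph on $n$ vertices whose edges are inserted and deleted one at a time. After each update we wish to report an estimate of its maximum matching size $\mu(G)$, spending only $\poly\log n$ time.

\paragraph{$1/2$-Approximation:} Baswana, Gupta, and Sen \cite{BGS} maintain a maximal matching, and hence a $1/2$-approximation, in logarithmic amortized time against an oblivious adversary. Worst-case bounds against adaptive adversaries came much later. Wajc \cite{Wajc} obtained a $(1/2-\epsilon)$-approximation by rounding the dynamic fractional matching of \cite{BHN}, and Kiss \cite{Kiss} obtained it deterministically.

\paragraph{Beating $1/2$:} Onak and Rubinfeld \cite{OR} asked whether the ratio $1/2$ can be exceeded in polylogarithmic time. For the matching size, the question was answered by Behnezhad \cite{Beh23} and, concurrently, by Bhattacharya, Kiss, Saranurak, and Wajc \cite{BKSW}. This paper gives a new proof of that result.

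\begin{tcolorbox}[colback=black!10,boxrule=0pt,arc=0pt]
\begin{theorem}[{\cite[Theorem~1]{Beh23}; see also \cite{BKSW}}]\label{thm:main}
In a general fully dynamic graph $G$ on $n$ vertices, a randomized algorithm with $\poly\log n$ worst-case update time can maintain a number that w.h.p.\ lies between $.501\,\mu(G)$ and $\mu(G)$, even against an adaptive adversary.
\end{theorem}
\end{tcolorbox}

In our proof the time bound holds on every execution, and the adversary may see all the random bits drawn so far. We do not optimize constants. The ratio in \cite{BKSW} is about $.506$, and Azarmehr, Behnezhad, and Roghani \cite{ABR} raised it to $2-\sqrt2-\epsilon$ with further work. The second theorem of \cite{Beh23}, on bipartite graphs with $O(\sqrt n)$ update time, is a separate result that we do not treat.

\paragraph{Related Work:} Recursive simulation of random greedy algorithms goes back to \cite{NO,YYI}. Behnezhad \cite{Beh21} proved a near-optimal bound for greedy matching from a random starting vertex. Dalirrooyfard, Makarychev, and Mitrovi\'c \cite{DMM} recently simplified the independent set bound of \cite{YYI} with a potential function. For matchings, that bound concerns a random starting edge, whereas a random vertex is needed here.

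Closest to our test are those of Kapralov, Mitrovi\'c, Norouzi-Fard, and Tardos \cite{KMNT} and of Farhadi, Hajiaghayi, and Monemizadeh \cite{FHM}. They too recurse with fresh randomness and weight edges by products of survival probabilities, but they lose constant factors that we cannot afford. Cohen and Roghani \cite{CR} sample the iterates of a deterministic optimization method by exact recursion, using $\Delta^{O(1/\epsilon)}$ queries on graphs of maximum degree $\Delta$.

\subsection{Perspective: What Becomes Simpler}

The proofs of Theorem~\ref{thm:main} that we know \cite{Beh23,BKSW,ABR} share a plan: maintain an almost half-approximate matching $M$, and periodically estimate in sublinear time how far $M$ can be augmented. We keep this plan. Most of its difficulty lies in two subroutines, and we replace both.
\begin{itemize}[leftmargin=15pt,itemsep=2pt]
\item \emph{The sublinear algorithm.} The earlier proofs use the internals of \cite{Beh21}. That work needs a counting argument over edge permutations, a bound on the parallel depth of random greedy \cite{FN}, and a gadget that simulates adjacency lists by an adjacency matrix. We use Lemma~\ref{lem:test}, proved in half a page.
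\item \emph{The dynamic matching.} For adaptive adversaries, \cite{Beh23} relies on \cite{Wajc} and through it on \cite{BHN}, while \cite{BKSW} builds an almost maximal matching on top of these. We use Lemma~\ref{lem:maximal}, proved in about a page.
\end{itemize}
These two proofs are our contribution. The other steps adapt known arguments, which we credit where they appear and prove in full.

\section{Technical Overview}

Assume for now that $\mu(G)=\Omega(n)$. An estimate then stays accurate for $\epsilon n$ updates, so it is enough to produce one in $\Ot(n)$ time. If a maximal matching $M$ has size close to $\mu(G)/2$, most of its edges lie on augmenting paths of length three. To detect these paths, we match $V(M)$ to the remaining vertices and check, for a few random edges of $M$, whether both endpoints have found a partner.

\paragraph{Forgetting the Random Choices:} A local simulation of greedy matching has to answer consistently with one permutation, and the resulting dependencies make it hard to analyze. We let every recursive call use fresh coins. The answers no longer describe a matching, but their \emph{probabilities} are exactly the loads of a nearly maximal fractional matching. This suffices, because we will work in a bipartite subgraph. Independence also gives an exact recurrence for the cost. A neighbor that survives longer is more expensive to test, but it is also more likely to end the caller's search. Summed over all vertices, the second effect pays for the first.

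\paragraph{Halving a List of Matchings:} An adversary can destroy one matching with $O(n)$ deletions. To damage a list of $d$ edge-disjoint matchings noticeably, it needs about $dn$ deletions, so such a list can be rebuilt rarely. We start with $n$ matchings that contain every edge. We drop a random half of them and try to fit the dropped edges into the other half. An edge that does not fit is already touched by nearly all the remaining matchings, and can be forgotten. After $O(\log n)$ halvings the list is short enough to read in $\Ot(n)$ time.

\section{Preliminaries}

We write $V(M)$ for the set of endpoints of a matching $M$. We say that $M$ \emph{covers} a pair $uv$ if $u$ or $v$ is in $V(M)$. A \emph{fractional matching} $y$ gives nonnegative weights to the edges so that each \emph{load} $y(v):=\sum_{e\ni v}y_e$ is at most $1$. We use two classical facts.

\begin{fact}[{see \cite[Chapter~18]{Sch}}]\label{fact:int}
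In a bipartite graph $B$, every fractional matching has total weight at most $\mu(B)$.
\end{fact}

\begin{fact}[Hoeffding \cite{Hoe}]\label{fact:hoeffding}
The average of $k$ independent random variables in $[0,1]$ exceeds its mean by $\delta>0$ or more with probability at most $e^{-2\delta^2k}$. The same bound holds for the lower tail.
\end{fact}

\paragraph{Conventions:} Our subroutines will run on contractions of the input graph, so we state them for a graph on $N=O(n)$ vertices. The notation $\Ot(\cdot)$ hides factors $\poly\log n$, and \emph{w.h.p.}\ means with probability at least $1-n^{-c}$ for an arbitrarily large constant $c$. Both refer to $n$ even when $N$ is small. The parameter $\epsilon\in(0,1/16)$ is a constant. Running times may depend on it, but error terms $O(\epsilon)$ and $O(\epsilon N)$ hide only absolute constants.

A dynamic graph starts empty, each update changes at most one edge, and $G_t$ is the graph after $t$ updates. Our guarantees hold w.h.p.\ at each fixed time, and hence throughout any polynomially long sequence of updates.

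\paragraph{Jobs:} A \emph{job for time $t$} is a computation that uses fresh coins and may read $G_t$, the updates up to time $t$, and the results that other jobs have published by time $t$. Published results are never altered. The input of a job is fixed before its coins are tossed, so \emph{an adaptive adversary plays no role in the analysis of a job}. Jobs can be run in the background in the standard way \cite{GP}.

\begin{observation}\label{obs:spread}
Consider a job that always takes at most $W$ time, and let $\tau>0$. With $\Ot(1+W/\tau)$ worst-case update time, we can hold at every time $t$ the result of this job for a predetermined time $s\in[t-2\tau,t]$.
\end{observation}
\begin{proof}
Let $b=\lceil\tau\rceil$. The result for the empty graph $G_0$ is supplied at the start. For each positive multiple $s$ of $b$, divide the work of the job for time $s$ evenly among updates $s,\dots,s+b-1$, and publish at the last of them. The job reads a private copy of the graph, kept in a search tree, which it first advances from $G_{s-b}$ to $G_s$. Its result remains the latest one through time $s+2b-2\le s+2\tau$.
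\end{proof}

\section{Warm-Up: A Fractional Matching in Sublinear Time}\label{sec:test}

Let $H$ be a static graph on a set $V$ of $N$ vertices, with capacities $\kappa:V\to[0,1]$. In the following procedure every call uses fresh coins, even if its vertex has been tested before.

\begin{alglist}{$\Test(v,j)$, for $v\in V$ and an integer $j\ge0$.}{alg:test}
\item With probability $1-\kappa(v)$, return \textsf{absent}.
\item For $i=0,\dots,j-1$: draw $w\in V$ uniformly at random (call this a \emph{probe}). If $vw$ is an edge of $H$, run $\Test(w,i)$, and if that call returns \textsf{free}, return \textsf{matched}.
\item Return \textsf{free}.
\end{alglist}

\begin{lemma}\label{lem:test}
For every integer $T\ge1$ there is a fractional matching $y$ of $H$, with $y(v)\le\kappa(v)$ for all $v$, such that:
\begin{enumerate}[label=$(\roman*)$,itemsep=0pt,topsep=4pt]
\item $\Test(v,T)$ returns \textup{\textsf{matched}} with probability exactly $y(v)$.
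\item Every edge $uv$ of $H$ satisfies $(\kappa(u)-y(u))(\kappa(v)-y(v))\le N/T$.
\item For a uniformly random $v\in V$, the expected number of probes made by $\Test(v,T)$, including those in recursive calls, is at most $T$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $q_i(v)$ be the probability that $\Test(v,i)$ returns \textsf{free}, and let $c_i(v)$ be its expected number of probes. Thus $q_0=\kappa$ and $c_0=0$. Let $A$ be the adjacency matrix of $H$ divided by $N$. The call $\Test(v,i+1)$ behaves like $\Test(v,i)$, except that it performs one more iteration when the latter would return \textsf{free}. Multiplying vectors coordinatewise, we therefore have
\begin{equation}\label{eq:rec}
q_{i+1}=q_i\,(\one-Aq_i),\qquad\quad g_i:=c_{i+1}-c_i=q_i\,(\one+Ac_i).
\end{equation}
In particular $q_{i+1}\le q_i$ and $g_i\ge0$. Give each edge $uv$ of $H$ the weight
\[
y_{uv}:=\frac1N\sum_{i=0}^{T-1}q_i(u)\,q_i(v).
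\]
By \eqref{eq:rec}, the load $y(v)=\sum_{i<T}q_i(v)(Aq_i)(v)$ telescopes to $\kappa(v)-q_T(v)$. This is the probability of returning neither \textsf{absent} nor \textsf{free}. So $y(v)\le\kappa(v)$ and $(i)$ holds. Next, $1\ge y_{uv}\ge\frac TN\,q_T(u)q_T(v)$, which is $(ii)$.

For $(iii)$, use \eqref{eq:rec}, $c_{i+1}=c_i+g_i$, and the symmetry of $A$:
\[
\ip{\one}{g_{i+1}}
=\ip{q_{i+1}}{\one+Ac_i}+\ip{q_{i+1}}{Ag_i}
=\ip{\one-Aq_i}{g_i}+\ip{Aq_{i+1}}{g_i}
\le\ip{\one}{g_i}.
\]
The inequality holds because $q_{i+1}\le q_i$. Since $\ip{\one}{g_0}=\sum_v\kappa(v)\le N$, we conclude that $\sum_vc_T(v)=\sum_{i<T}\ip{\one}{g_i}\le TN$.
\end{proof}

\section{Nearly Maximal Matchings Against Adaptive Adversaries}\label{sec:maximal}

This section supplies the matching that we will augment.

\begin{lemma}\label{lem:maximal}
With $\poly\log n$ worst-case update time, we can support an $\Ot(N)$-time job that returns a list of matchings of the current graph $G$. W.h.p., the list has the following property: for every matching $M^\star$ of $G$, a uniformly random member of the list leaves $O(\epsilon N)$ edges of $M^\star$ uncovered in expectation.
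\end{lemma}

\subsection{Summaries and How to Halve Them}

Let $\delta=\epsilon/\log n$ and $D=\lceil C\delta^{-2}\log n\rceil$, where $C$ is a large constant.

\begin{definition}
Consider a list of $d$ edge-disjoint matchings of the complete graph on $V$. A pair is \emph{stored} if it belongs to one of them. A stored pair is \emph{stale} if it is not an edge of $G$. The list is a \emph{$(d,\eta)$-summary} of $G$ if
\begin{enumerate}[label=$(S\arabic*)$,itemsep=0pt,topsep=4pt,leftmargin=40pt]
\item each edge of $G$ that is not stored is left uncovered by at most $\eta d$ of the matchings, and
\item at most $\eta dN$ pairs are stale.
\end{enumerate}
\end{definition}

\begin{alglist}{Halving at time $t$, given a summary of $G_s$ with $2d$ matchings.}{alg:halve}
\item Arrange the matchings in $d$ groups of two. From each group, copy one matching, chosen by a fair coin, into a new list.
\item Scan the edges $e$ of $G_t$ that are stored in the old list or were updated after time $s$. If $e$ is not yet in the new list, draw $D$ members of the new list independently and uniformly, and add $e$ to the first one that does not cover it, if there is one.
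\end{alglist}

\begin{claim}\label{cl:halve}
Let $d\ge D$ and $0\le t-s\le\delta dN$. Given any $2d$ edge-disjoint matchings, Algorithm~\ref{alg:halve} returns $d$ edge-disjoint matchings in $\Ot(dN)$ time. If its input is a $(2d,\eta)$-summary of $G_s$, then w.h.p.\ its output is a $(d,\eta+2\delta)$-summary of $G_t$.
\end{claim}
\begin{proof}
We examine at most $dN+(t-s)\le2dN$ pairs, each in $\poly\log n$ time. An edge is added only if it is not in the new list, and only to one matching, which does not cover it. This proves the first statement.

Fix a function from matchings to $[0,1]$. By Fact~\ref{fact:hoeffding}, w.h.p.\ its average over the $d$ matchings chosen in Step~1 exceeds its average over all $2d$ matchings by at most $\delta$. Apply this to $M\mapsto|M\setminus E(G_s)|/N$ and, for each pair $e$, to the indicator that $M$ leaves $e$ uncovered.

For $(S2)$, the chosen matchings then contain at most $(\eta+\delta)dN$ non-edges of $G_s$. At most $\delta dN$ edges are deleted between times $s$ and $t$, and Step~2 adds only edges of $G_t$.

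For $(S1)$, let $e$ be an edge of $G_t$, and note that Step~2 never uncovers a pair. If $e$ is not scanned, it is an edge of $G_s$ that the old list does not store. So at most $(\eta+\delta)d$ of the chosen matchings leave it uncovered. If $e$ is scanned, and more than $\delta d$ matchings leave it uncovered at that moment, then it ends up stored except with probability $(1-\delta)^D$. A union bound over the at most $N^2$ edges finishes the proof.
\end{proof}

\subsection{The Data Structure (Proof of Lemma~\ref{lem:maximal})}

Let $\ell=O(\log n)$ be the least nonnegative integer with $2^\ell D\ge N$. For each $d\in\{D,2D,\dots,2^\ell D\}$ we define a job $J_d$ that outputs $d$ edge-disjoint matchings.
\begin{itemize}[leftmargin=15pt,itemsep=2pt]
\item For $d=2^\ell D$, identify $V$ with $\{0,\dots,N-1\}$ and put each edge $uv$ in matching number $(u+v)\bmod N$. This gives a $(d,0)$-summary in $\Ot(dN)$ time.
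\item For smaller $d$, apply Algorithm~\ref{alg:halve} to the latest published result of $J_{2d}$.
\end{itemize}
Run each $J_d$ with $d>D$ in the background, by Observation~\ref{obs:spread} with $\tau=\delta dN/4$. Within an update, serve larger values of $d$ first. The summary that $J_d$ reads is then at most $\delta dN$ updates old, as Claim~\ref{cl:halve} requires. So $J_d$ takes $\Ot(dN)$ time, and the total worst-case update time is $\Ot(\ell/\delta)=\poly\log n$.

The job promised by the lemma starts by running $J_D$. Its result comes from a chain of $\ell$ halvings, so w.h.p.\ it is a $(D,\eta)$-summary of the current graph $G$ with $\eta=2\delta\ell=O(\epsilon)$. Let $F$ be the set of edges of $G$ stored in it. For each of the $D$ matchings separately, delete its stale pairs and then greedily add edges of $F$ until all of $F$ is covered. Return these $D$ matchings of $G$. This takes $\Ot(D^2N)=\Ot(N)$ time.

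Now pick one of them at random. An edge of $M^\star$ that it leaves uncovered is not in $F$. Moreover, this edge either was uncovered before the deletions or touches a deleted pair. By $(S1)$, the expected number of edges of the first kind is at most $\eta|M^\star|$. By $(S2)$ and edge-disjointness, the expected number of deleted pairs is at most $\eta N$, and each touches at most two edges of $M^\star$. The total is at most $3\eta N=O(\epsilon N)$. \qed

\section{Beating Half for General Graphs}\label{sec:general}

We now combine the two tools into what \cite{Beh23} calls a \emph{semi-dynamic} algorithm, which computes an estimate only on request.

\begin{lemma}\label{lem:semi}
With $\poly\log n$ worst-case update time, we can support an $\Ot(N)$-time job that returns a number $\widetilde\mu$ such that, w.h.p., the current graph $G$ satisfies
\[
\tfrac{129}{256}\,\mu(G)-O(\epsilon N)\le\widetilde\mu\le\mu(G).
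\]
\end{lemma}

The additive error is removed by vertex sparsification, introduced in \cite{AKL} and extended to adaptive adversaries in \cite{Kiss}. For a map $h:V\to[N]$, let $G/h$ be the simple graph on $[N]$ that joins $h(u)$ and $h(v)$ whenever $uv$ is an edge of $G$ and $h(u)\ne h(v)$. Disjoint edges of $G/h$ come from disjoint edges of $G$, so $\mu(G/h)\le\mu(G)$. Appendix~\ref{sec:sparsify} has the short proof of the version we need.

\begin{lemma}\label{lem:sparsify}
Let $|V|=n$. For each power of two $k\le n$, draw $C'\log n$ independent uniformly random maps $V\to[8000k]$, where $C'$ is a large constant. W.h.p., for every graph $G$ on $V$ with at least one edge, one of these maps $h:V\to[N]$ has $N\le16000\,\mu(G)$ and $\mu(G/h)\ge.998\,\mu(G)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Draw the $O(\log^2n)$ maps of Lemma~\ref{lem:sparsify}. Maintain each $G/h$ by counting the edges of $G$ mapped to each pair; an update changes at most one edge of $G/h$. On each $G/h$, run the job of Lemma~\ref{lem:semi} in the background, by Observation~\ref{obs:spread} with $\tau=\epsilon N$. Let $\nu_h$ be its latest result minus $2\epsilon N$. One update changes $\mu(G/h)$ by at most $1$, so w.h.p.
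\[
\tfrac{129}{256}\,\mu(G/h)-O(\epsilon N)\le\nu_h\le\mu(G/h)\le\mu(G).
\]
Output $\max\{0,\max_h\nu_h\}$. The worst-case update time is $\poly\log n$, and w.h.p.\ the output lies in $[0,\mu(G)]$. Lemma~\ref{lem:sparsify} holds for all graphs at once, and so for the one the adversary has chosen. Hence the output is at least $(.998\cdot\frac{129}{256}-O(\epsilon))\,\mu(G)$. Since $.998\cdot\frac{129}{256}>.502$, a small enough constant $\epsilon$ gives the theorem.
\end{proof}

\subsection{The Semi-Dynamic Algorithm (Proof of Lemma~\ref{lem:semi})}

The argument below is a fractional version of the augmentation step in \cite{Beh23,BKSW}. The random bipartition appears there and in \cite{BLM}, the unequal capacities follow \cite{BKSW}, and the count of short augmenting paths goes back to \cite{KMM}.

\paragraph{Data Structures:} We need only the data structure of Lemma~\ref{lem:maximal}.

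\paragraph{The Query Algorithm:} First compute the list of Lemma~\ref{lem:maximal}. From now on we fix this list and assume that it has the stated property. Then repeat the following trial.

\begin{alglist}{One trial, with $p=1/16$ and $T=\lceil N/\epsilon^2\rceil$.}{alg:trial}
\item Choose $M$ uniformly from the list, and let $U:=V\setminus V(M)$.
\item Split $V$ into two sides. Each edge of $M$ gets one endpoint on each side, and then each vertex of $U$ picks its side by an independent fair coin.
\item Let $H$ consist of the edges of $G$ between $V(M)$ and $U$ whose endpoints are on opposite sides. (This graph is never built.) Set $\kappa=p$ on $V(M)$ and $\kappa=1$ on $U$.
\item Choose $v\in V$ uniformly. If $M$ has an edge $vv'$, run $\Test(v,T)$ and $\Test(v',T)$ on $H$ independently. Let $X=1$ if both are run and return \textsf{matched}, and $X=0$ otherwise.
\item Return $|M|+NX/(2p)$.
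\end{alglist}

Fix the outcome of Steps 1--3, and let $y$ be the fractional matching of Lemma~\ref{lem:test}. Each edge of $M$ is tested with probability $2/N$. By Lemma~\ref{lem:test}$(i)$, the conditional expectation of the output is
\[
Z:=|M|+\sum_{e\in M}z_e,\qquad\text{where } z_{vv'}:=y(v)\,y(v')/p.
\]
Lemma~\ref{lem:semi} follows at once from the next three lemmas. The first estimates $\E[Z]$, and the other two bound it from below and from above.

\begin{lemma}\label{lem:impl}
In $\Ot(N)$ time we can compute a number $\widetilde\mu$ that w.h.p.\ satisfies $\E[Z]-18\epsilon N\le\widetilde\mu\le\E[Z]$.
\end{lemma}
\begin{proof}
A trial takes $\Ot(N)$ time to set up, and after that each probe needs one edge lookup in $G$. Each of $v$ and $v'$ equals any given vertex with probability at most $1/N$. So by Lemma~\ref{lem:test}$(iii)$ a trial makes at most $2T$ probes in expectation. If it exceeds $T/\epsilon$ probes, stop it and set $X=0$. By Markov's inequality this happens with probability at most $2\epsilon$. A truncated trial thus always takes $\Ot(N)$ time, has its output in $[0,9N]$, and has its mean between $\E[Z]-16\epsilon N$ and $\E[Z]$. By Fact~\ref{fact:hoeffding}, the average of $O(\epsilon^{-2}\log n)$ independent truncated trials is w.h.p.\ within $\epsilon N$ of this mean. Return the average minus $\epsilon N$.
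\end{proof}

\begin{lemma}\label{lem:lb}
$\E[Z]\ge\frac{129}{256}\,\mu(G)-O(\epsilon N)$.
\end{lemma}
\begin{proof}
Fix a maximum matching $M^\star$ of $G$, and condition on $M$. Suppose that $M$ covers $m$ edges of $M^\star$, of which $m_1$ have exactly one endpoint in $V(M)$. Counting endpoints in $V(M)$ gives
\[
m\le2m-m_1\le2|M|.
\]
The $m_1$ edges meet $V(M)$ in distinct vertices, so at least $m_1-|M|\ge2m-3|M|$ edges of $M$ meet one of them at each end. This gives at least $2m-3|M|$ vertex-disjoint paths $(u,v,v',u')$ in $G$ with $vv'\in M$ and distinct $u,u'\in U$. Say that such a path \emph{survives} if $uv$ and $v'u'$ are both in $H$. Each path survives with probability $1/4$.

We claim that every surviving path satisfies
\begin{equation}\label{eq:path}
z_{vv'}\ge p\,\bigl(1-y(u)-y(u')\bigr)-2\epsilon.
\end{equation}
If $y(u)$ or $y(u')$ is at least $1-\epsilon$, the right-hand side is negative. Otherwise, since $N/T\le\epsilon^2$, Lemma~\ref{lem:test}$(ii)$ gives $y(v),y(v')\ge p-\epsilon$. Then $z_{vv'}\ge(p-\epsilon)^2/p\ge p-2\epsilon$, which proves \eqref{eq:path}.

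Every edge of $H$ joins $U$ to $V(M)$, so $\sum_{u\in U}y(u)=\sum_{v\in V(M)}y(v)\le2p|M|$. Sum \eqref{eq:path} over the surviving paths and take the expectation over the sides:
\[
\E[Z\mid M]+\epsilon N\ \ge\ |M|+\frac p4\,(2m-3|M|)-2p^2|M|\ =\ \frac{m}{32}+\frac{121}{128}\,|M|\ \ge\ \frac{129}{256}\,m.
\]
Finally, $\E[m]\ge\mu(G)-O(\epsilon N)$ by Lemma~\ref{lem:maximal}.
\end{proof}

\begin{lemma}\label{lem:ub}
$Z\le\mu(G)$ for every outcome of Steps 1--3.
\end{lemma}
\begin{proof}
Let $e=vv'\in M$. Since $y(v),y(v')\le p$, we have $z_e\le\min\{y(v),y(v')\}$. Scale down the weights $y$ on the edges of $H$ at $v$, and those at $v'$, until both loads equal $z_e$. Then give $e$ the weight $1-z_e$. Each edge of $H$ has exactly one endpoint in $V(M)$, so we can do this for all $e\in M$ at once. Loads in $V(M)$ become $1$, and loads in $U$ do not increase. We obtain a fractional matching of $H\cup M$ with total weight $\sum_{e\in M}(2z_e+1-z_e)=Z$. The graph $H\cup M$ is a bipartite subgraph of $G$, so $Z\le\mu(G)$ by Fact~\ref{fact:int}.
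\end{proof}

\appendix

\section{Proof of Lemma~\ref{lem:sparsify}}\label{sec:sparsify}

The argument follows \cite{AKL,Kiss}. Fix $k$ and a nonempty set $S\subseteq V$ with $|S|\le2k$. Reveal a random map $h:V\to[8000k]$ on $S$ one vertex at a time, and say that a vertex \emph{collides} if its image has already appeared. Whatever the earlier images are, this has probability at most $1/4000$. The number of collisions is therefore stochastically dominated by a sum of $2k$ independent indicators of mean $1/4000$. By Fact~\ref{fact:hoeffding}, it reaches $k/1000$ with probability at most $e^{-\gamma k}$, for an absolute constant $\gamma>0$.

The probability that this happens for all $C'\log n$ maps drawn for $k$ is at most $e^{-\gamma C'k\log n}$. There are at most $n^{2k}$ choices of $S$. So for large $C'$, w.h.p.\ every $k$ and $S$ have a map with fewer than $k/1000$ collisions.

Now let $M^\star$ be a maximum matching of a graph $G$ with at least one edge. Take $S=V(M^\star)$ and the power of two $k$ with $k\le2\mu(G)<2k$, and let $h$ be a map as above. The edges of $M^\star$ with no colliding endpoint map to a matching of $G/h$. Hence $\mu(G/h)\ge\mu(G)-k/1000\ge.998\,\mu(G)$, and $N=8000k\le16000\,\mu(G)$. \qed

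\section{Antecedents of Section~\ref{sec:maximal}}

A guarantee like that of Lemma~\ref{lem:maximal} was proved in \cite{BKSW}; only the algorithm and its proof are new here. The algorithm borrows three ideas. Sampling whole color classes of an edge coloring to withstand an adaptive adversary is due to Wajc \cite{Wajc}. Halving level by level, with lazy rebuilding, is used by Bhattacharya and Kiss \cite{BK}. Allowing an error of $\epsilon/\log n$ per level to reach a worst-case bound appears in Kiss \cite{Kiss}. Those algorithms round a fractional matching that is maintained by a separate dynamic algorithm. Step~2 of Algorithm~\ref{alg:halve} makes that separate algorithm unnecessary.

\end{document}
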